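\documentclass[prb,onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Sharp entropy transition at the renormalized band edge of
two-dimensional quantum site percolation: rigorous results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The von Neumann entropy of eigenstates of the site-diluted square lattice is
analyzed near the band edges, with the infinite-size limit taken first. As the
vacancy density $q=1-p$ tends to zero, the entropy is proved to have a sharp
transition at the distance $\mu=4\pi q/\ln(1/q)$ from either edge. Typical states
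within $\kappa\mu$ of the edge have entropy $\ln(1/\mu)+O(1)$ if $\kappa<1$, and
the excess over this value diverges if $\kappa>1$. For every $1/2\le p<1$, the mean
entropy in an edge window of width $\Delta\le c_0\mu$ is $\ln(1/\Delta)+O(1)$,
uniformly in the system size. The existence of extended states in the bulk of the
band is not decided.
\end{abstract}
\maketitle

\section{Introduction}

In quantum percolation (QP) an electron hops on a lattice from which sites have
been removed at random \cite{ke72}. Scaling theory suggests that in two dimensions
all states are localized for every occupation probability $p<1$ \cite{ab79}.
Numerical work is divided. Some studies find no transition \cite{sg91,tr06}, while
others find a threshold $p_q<1$ \cite{kn90,in08,dn14}. Gong and Tong \cite{gt09}
used the von Neumann entropy of eigenstates, on lattices of linear size up to $60$.
They extrapolated the position of its steepest increase to infinite size and
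obtained an energy-dependent transition line $p_q(\varepsilon)$.

Rigorous work on lattice QP has mostly concerned the density of states and the
finitely supported, or molecular, eigenstates, whose energies are dense in the
band \cite{ch86,ve05,ms10}. Trees are treated in Ref.~\onlinecite{bo26}. More is
known for the Anderson model. With Bernoulli potentials it is localized near the
band edges \cite{bk05,ds20,llz26}. With weak, continuously distributed potentials
there are quantitative localized windows near the shifted edge \cite{kl02,el09}.
A recent preprint obtains pure point spectrum in two dimensions for uniformly
distributed potentials \cite{oa26}. These proofs use unique continuation or a
continuous disorder distribution, and QP has neither.

In this paper we determine the asymptotic position of an entropy transition line
near the band edges, including its constant, and we prove what happens on both
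sides of it. No extrapolation in the system size is involved. The main difficulty
is to show that distant, nearly degenerate states do not hybridize, however large
the system is. Section~\ref{s2} defines the model and the entropy.
Section~\ref{s3} states and proves the results, and Sec.~\ref{s4} discusses their
scope.

\section{\label{s2}Site-diluted lattice and entropy of eigenstates}

\subsection{Hamiltonian}

Each site of the torus $(\mathbb Z/L\mathbb Z)^2$ is independently vacant with
probability $q=1-p\le1/2$, and open otherwise. Let $U$ be the set of open sites and
$A$ the adjacency matrix of the torus. Subscripts denote submatrices. The
Hamiltonian is $H=-A_U$, with spectrum in $[-4,4]$. We treat the lower edge; for
even $L$ the upper edge is equivalent to it by sublattice symmetry.

Put $K=H+4$, so that the eigenvalue $\lambda$ of $K$ corresponds to the energy
$\varepsilon=\lambda-4$. If $f$ is extended by zero outside $U$, then
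\begin{equation}
(f,Kf)=\mathcal D(f):=\sum_{\langle xy\rangle}[f(x)-f(y)]^2 .
\end{equation}
We write $K_X$ for the restriction of $K$ to $X\cap U$, and $\lambda_{\min}(X)$ for
its lowest eigenvalue. Distances are taken in the maximum norm, $B_r(x)$ is the box
of radius $r$ about $x$, and $\|u\|_X$ is the $\ell^2$ norm on $X$.

\subsection{Entropy}

For a real normalized state $\psi$ let
\begin{equation}
S=-\sum_x\psi(x)^2\ln\psi(x)^2 .
\end{equation}
The scaled von Neumann entropy of Ref.~\onlinecite{gt09} is
$E_v=(\ln N)^{-1}\sum_x[-z_x\ln z_x-(1-z_x)\ln(1-z_x)]$, where $z_x=\psi(x)^2$ and
$N=|U|$. Hence $S\le E_v\ln N\le S+1$.

Degenerate levels need a convention. Finite clusters produce eigenspaces of
dimension proportional to $L^2$, and a random vector in such a space has $E_v\to1$
even below the classical threshold. We use a prescription that involves no choice
of basis: the electron is placed on a site and its energy is measured. Let
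$P_\lambda$ be the eigenprojections of $K$. For a window $0\le\lambda\le\Delta$,
define
\begin{equation}\label{ens}
\psi_\lambda=\frac{P_\lambda\delta_0}{\sqrt{P_\lambda(0,0)}},\qquad
\langle O\rangle=\frac1w\,\EE\sum_{\lambda\le\Delta}P_\lambda(0,0)\,O(\psi_\lambda),
\qquad w=\EE\sum_{\lambda\le\Delta}P_\lambda(0,0).
\end{equation}
Here $\EE$ and $\PP$ refer to the disorder, and $\Pr$ will denote probability in the
ensemble (\ref{ens}). By translation invariance each level has weight proportional
to its multiplicity. On nondegenerate levels this is the usual average over
eigenstates and realizations.

\section{\label{s3}Analytical results}

The relevant energy scale is the renormalized band edge
\begin{equation}
\mu=\frac{4\pi q}{\ln(1/q)} .
\end{equation}

\begin{theorem}\label{t1}
Fix $\kappa>0$ and let $\Delta=\kappa\mu$.

(a) If $\kappa<1$, there is a constant $C_\kappa$ such that
\[
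\lim_{q\to0}\limsup_{L\to\infty}\Pr\{|S-\ln(1/\Delta)|>C_\kappa\}=0 .
\]

(b) If $\kappa>1$, then for every constant $C$,
\[
\lim_{q\to0}\limsup_{L\to\infty}\Pr\{S\le\ln(1/\Delta)+C\}=0 .
\]
\end{theorem}

\begin{theorem}\label{t2}
There are absolute constants $c_0,C>0$ such that, for $0<q\le1/2$,
$0<\Delta\le c_0\mu$ and all sufficiently large $L$,
\[
|\langle S\rangle-\ln(1/\Delta)|\le C .
\]
\end{theorem}

Below, $c$ and $C$ are positive constants independent of $q$, $\Delta$ and $L$. In
the proof of Theorem~\ref{t1} they may depend on $\kappa$, and $q$ is small.

We begin with three standard bounds. The kernel of $e^{-tK}$ is at most the free
heat kernel $p_t$, so for large $L$
\begin{equation}\label{sup}
\sum_{\lambda\le\Delta}P_\lambda(y,y)\le e\,p_{1/\Delta}(y,y)\le C\Delta .
\end{equation}
Thus $\psi_\lambda(y)^2\le C\Delta$ and $S\ge\ln(1/\Delta)-C$. This proves the lower
bounds in Theorems~\ref{t1}(a) and \ref{t2}.

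Next, the min-max principle, applied to nonadjacent translates of a box, gives
\begin{equation}\label{low}
w\ge c\rho^{-2}\,\PP\{\lambda_{\min}(B_\rho(0))\le\Delta\},\qquad
w\ge c\Delta e^{-Cq/\Delta}.
\end{equation}
The second bound comes from a vacancy-free box of radius $C\Delta^{-1/2}$.

Finally, let $T$ be a symmetric matrix of range at most $\ell$ with
$0<a\le T\le10$. Chebyshev approximation of $1/x$ gives \cite{dms84}
\begin{equation}\label{ct}
\|1_XT^{-1}1_Y\|\le Ca^{-1}\exp[-c\sqrt a\,\dist(X,Y)/\ell].
\end{equation}

\subsection{Eigenenergies beyond the renormalized edge}

We first prove Theorem~\ref{t1}(b), uniformly in $L\ge1/q$. The shift by $\mu$ is
the lattice form of the capacity shift caused by many small obstacles
\cite{kac74,rt75}.

Fix $s>0$ and put $t=s/\mu$. Since $\sqrt t\ll L$, the torus may be replaced by the
plane. By the Feynman-Kac formula, the first two moments of
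$e^{-tK}(0,0)/p_t(0,0)$ are the means of $(1-q)^{|\mathcal R|}$ and
$(1-q)^{|\mathcal R\cup\mathcal R'|}$. Here $\mathcal R,\mathcal R'$ are the ranges
of two independent random walk bridges from $0$ to $0$, of duration $t$ and jump
rate $4$.

A free walk visits $(1+o(1))4\pi t/\ln t$ sites, in probability \cite{de51}. For
fixed $\delta>0$, the parts of a bridge before and after time $(1-\delta)t$ each
have bounded density with respect to a free walk, the latter after time reversal.
Two free walks from $0$ join to form one walk of twice the duration. Letting
$\delta\to0$, we obtain $q|\mathcal R|\to s$ and
$q|\mathcal R\cup\mathcal R'|\to2s$ in probability. Since
$p_t(0,0)\sim1/(4\pi t)$,
\[
\mu^{-1}e^{-sK/\mu}(0,0)\longrightarrow\frac{e^{-s}}{4\pi s}
=\int_1^\infty e^{-sk}\frac{dk}{4\pi}\qquad\text{in probability.}
\]

By the continuity theorem for Laplace transforms,
$\mu^{-1}\sum_{\lambda\le k\mu}P_\lambda(0,0)$ tends to $(k-1)_+/4\pi$, locally
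uniformly in $k$ and in probability. The limit is continuous, so
$\max_{\lambda\le\Delta}P_\lambda(0,0)/\mu\to0$ in probability. With
Eq.~(\ref{sup}) this gives $w\sim(\kappa-1)\mu/4\pi$ and
\[
w\Big\langle\sum_y\psi(y)^4\Big\rangle
\le\EE\sum_{\lambda\le\Delta}\sum_yP_\lambda(0,y)^2P_\lambda(y,y)
=\EE\sum_{\lambda\le\Delta}P_\lambda(0,0)^2=o(\mu^2).
\]
The middle equality uses translation invariance. Since $S\ge-\ln\sum_y\psi(y)^4$,
Markov's inequality proves Theorem~\ref{t1}(b).

\subsection{Clear cells}

We coarse-grain the vacancies, in the spirit of Ref.~\onlinecite{sz98}. Generate
them in two independent rounds, with a parameter $0<\theta\le1/2$. The first round
removes each site with probability $(1-\theta)q$ and leaves a set $U^0$. The second
removes each remaining site with probability
$q'=\theta q/(1-q+\theta q)\in[\theta q,1/2]$ and leaves $U$.

Divide the torus into rectangular cells with sides $r$ or $r+1$, and fix
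$\Delta'>\Delta$. A cell $Q$ is \emph{clear} if
$\mathcal D_Q(f)<\Delta'\|f\|_Q^2$ for some $f$ vanishing outside $U^0$. Here
$\mathcal D_Q$ counts only the bonds inside $Q$. Different cells are clear
independently. If $W$ is the union of the clear cells, then
\begin{equation}\label{brack}
4-A_X+\Delta'1_W\ge\Delta'\qquad\text{for every }X\subset U^0 .
\end{equation}

\begin{lemma}\label{cells}
One can choose $\theta$, and $r$ comparable to $\Delta^{-1/2}$, as follows.

(i) If $\Delta\le c_0\mu$ and $\Delta'=2\Delta$, a cell is clear with probability
at most $e^{-c_1q/\Delta}$, where $c_1>0$ is absolute.

(ii) If $\Delta=\kappa\mu$, $\kappa<1$ and $\Delta'=(1+\kappa)\mu/2$, a cell is
clear with probability at most $q^{32\alpha}$, where
$\alpha=\alpha(\kappa)\in(0,1/100)$.
\end{lemma}

\pf Let $r=mb$ and place $m^2$ disjoint blocks of side $b$ in $Q$. Call a block
pinned if it contains a first-round vacancy $v$ at distance at least $\theta b/2$
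from its boundary. On a pinned block, the square of the mean of $f$ is at most $g$
times the energy of $f$ in the block, where
\[
g=(1+o(1))\frac{\ln b}{2\pi}\qquad(b\to\infty).
\]
Indeed, the Dirichlet Green function of $B_{\theta b/4}(v)$ at its center is
$(\ln b)/2\pi+O(1)$ \cite{ll10}. Multiplied by the energy, it bounds the squared
difference between $f(v)=0$ and the harmonic average of $f$ over the boundary of
that box. By the trace inequality, the squared difference between this average and
the block mean is at most $C_\theta$ times the energy.

Let $\bar f$ be the mean over $Q$. The Poincar\'e inequality reads
$\|f-\bar f\|_Q\le r\mathcal D_Q^{1/2}$. With $n$ pinned blocks it follows that
$\sqrt n|\bar f|\le(\sqrt g+m)\mathcal D_Q^{1/2}$, and therefore
\begin{equation}\label{poin}
\|f\|_Q\le(r+1)\Big(1+\frac{\sqrt g+m}{\sqrt n}\Big)\mathcal D_Q(f)^{1/2}.
\end{equation}

For (i), take $\theta=1/2$, $b=\lceil8q^{-1/2}\rceil$ and
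$m=\lfloor1/(20b\sqrt\Delta)\rfloor$. A block is pinned with probability at least
$1/2$, so $n\ge m^2/4$ except with probability $e^{-m^2/8}$. The prefactor in
Eq.~(\ref{poin}) is then at most $0.3\Delta^{-1/2}+C\mu^{-1/2}$. This is less than
$(2\Delta)^{-1/2}$ for small $c_0$.

For (ii), take $b=\lfloor\sqrt{\theta/q}\rfloor$ and
$m=\lfloor\eta\sqrt{\ln(1/q)}\rfloor$ with small constants $\theta,\eta$. A block
is pinned with probability at least $\theta(1-6\theta)$. Thus
$n\ge\theta(1-7\theta)m^2$ except with probability $e^{-2\theta^4m^2}$, which is at
most a positive power of $q$. The prefactor is then at most
$[(1-7\theta)^{-1/2}+11\eta+o(1)]\mu^{-1/2}$. This is less than $\Delta'^{-1/2}$
for small $\theta$ and $\eta$. \epf

\begin{lemma}\label{agmon}
In either case of Lemma~\ref{cells}, a normalized eigenvector $u$ of any $K_X$,
with eigenvalue at most $(\Delta+\Delta')/2$, satisfies
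\begin{equation}\label{ag1}
\|u\|_Y\le Ce^{-c\sqrt\Delta\,\dist(Y,W\cap X)} .
\end{equation}
Moreover,
\begin{equation}\label{ag2}
\sum_{\lambda\le\Delta}P_\lambda(y,y)\le C\Delta^{-2}e^{-c\sqrt\Delta\,\dist(y,W)} .
\end{equation}
If $k$ clear cells meet $B_{2\rho}(0)$, every state of the ensemble satisfies
\begin{equation}\label{ent}
S\le\ln\frac{k+1}{\Delta}+C+3\sum_{|y|>\rho}\psi(y)^2\ln|y| .
\end{equation}
\end{lemma}

\pf We have $u=\Delta'(K_X-\lambda+\Delta'1_W)^{-1}1_Wu$, so Eqs.~(\ref{ct}) and
(\ref{brack}) give Eq.~(\ref{ag1}). They also give
$|u(y)|\le C\sum_{z\in W}e^{-c\sqrt\Delta|y-z|}|u(z)|$. Summing the squares over an
orthonormal basis of the window, with Minkowski's inequality, gives
Eq.~(\ref{ag2}).

For Eq.~(\ref{ent}) use the Gibbs inequality $S\le\sum\psi^2V+\ln\sum e^{-V}$. Take
$V(y)=\sqrt\Delta\,\dist(y,W)$ for $|y|\le\rho$, and $V(y)=3\ln|y|$ otherwise. Then
$\sum e^{-V}\le C(k+1)/\Delta$, and $\sum_{|y|\le\rho}\psi^2V\le C$ by
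Eq.~(\ref{ag1}). \epf

It remains to bound the last sum in Eq.~(\ref{ent}). The torus contains of order
$L^2$ clear cells, and a state could a priori be shared among them.

\subsection{\label{msa}Absence of long-range hybridization}

The following argument is a multiscale analysis \cite{fs83}. Removing resonances
one at a time from a Schur complement, by changing an influential site, is related
to Imbrie's treatment of discrete disorder \cite{im21} and to the rank-one argument
of Ref.~\onlinecite{ds20}.

Fix a transcendental $E\in[0,1]$ and put $h=4-E-A$. Every principal submatrix of
$h$ is invertible, so all the Schur complements below exist. An
\emph{$\ell$-partition} is a random division of $U^0$ into \emph{active} sites, a
set $F$ of \emph{free} sites, and a family of \emph{sealed} sets, with three
properties.
\begin{enumerate}
\item[(P1)] Sealed sets have diameter at most $\ell-2$ and mutual distance at least
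$3$.
\item[(P2)] Given $U^0$, the partition and $U\setminus F$, the sites of $F$ are
vacant independently with probability $q'$.
\item[(P3)] The type of a site $y$, and the sealed set containing it if any, are
determined by $(U^0,U)$ in $B_\ell(y)$. Also $\PP\{y\text{ active}\}\le\ell^{-37}$.
\end{enumerate}
The effective Hamiltonian of the partition is
\begin{equation}\label{T}
T=h_F-\sum_{X\ \rm sealed}A_{F,X\cap U}\,h_{X\cap U}^{-1}\,A_{X\cap U,F}.
\end{equation}
It omits the active sites, treats every free site as open, and has range at most
$\ell$. Making free sites vacant amounts to passing to a principal submatrix. For a
positive matrix, both this operation and the formation of a Schur complement
preserve upper and lower bounds on the spectrum.

\begin{lemma}\label{step}
Let $\ell$ be large and $1/\ell\le q'\le1/2$. Suppose an $\ell$-partition has
$a\le T\le b$, with $a\ge1/\ell$ and $b\le10$. Then there is an
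$\ell^{18}$-partition with $a-\ell^{-47}\le T\le b+\ell^{-47}$ and
$\PP\{y\ {\rm active}\}\le e^{-\ell}$.
\end{lemma}

\pf Put $\rho=\ell^{14}$ and $\vartheta=\ell^{-47}$. Group the active sites by
linking those at distance at most $10\rho$. Call a group $\mathcal C$ small if it
has at most $\ell^3$ sites. Including the open sites of a small group and
eliminating them changes $T$ to $T-\Theta_0$. The matrix $\Theta_0$ has rank at
most $\ell^3$ and is supported within distance $\ell$ of $\mathcal C$.

\emph{Exploration.} Reveal the free sites around $\mathcal C$ in $\ell^{11}$ shells
of width $\ell^3$. Let $F_j$ be the free sites farther than $j\ell^3$ from
$\mathcal C$. After $j$ shells, delete the revealed vacancies and eliminate the
revealed open sites. This turns $T$ and $T-\Theta_0$ into matrices $T_j$ and
$T_j-\Theta_j$ on $F_j$. Both $\Theta_j$ and $T_j-T_{F_j}$ are supported on the
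layer $Z_j\subset F_j$ within distance $j\ell^3+\ell$ of $\mathcal C$.

Let $n_j$ be the number of eigenvalues of $\Theta_j$ of modulus greater than
$\vartheta$. We claim that
\begin{equation}\label{rank}
n_{j+1}\le n_j,\qquad
\PP\{n_{j+1}<n_j\mid\text{past}\}\ge\ell^{-7}/20\quad\text{if }n_j\ge1 .
\end{equation}

\emph{Reduction of the rank.} Write $\Theta_j=\Theta'+V\Omega V^\top$, where
$\|\Theta'\|\le\vartheta$, $V$ has $n_j$ orthonormal columns, and $\Omega$ is
diagonal and invertible. Let $O$ be the open sites of the next shell. Put
\[
G=[(T_j)_O]^{-1},\qquad\tilde G=[(T_j-\Theta')_O]^{-1},\qquad Y=T_{O,F_{j+1}},
\]
extended by zero on vacant sites. The matrix $G$ is a block of the inverse of a
principal submatrix of $T$. The nonzero rows of $Y$ lie at distance at least
$\ell^3-2\ell$ from $Z_j$, so Eq.~(\ref{ct}) gives $\|1_{Z_j}GY\|\le e^{-\ell}$.
From $\tilde G=G+\tilde G\Theta'G$ we get $\|1_{Z_j}\tilde GY\|\le2e^{-\ell}$ and
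$\|\tilde G-G\|\le2\ell^{-45}$.

The Woodbury formula gives
\[
\Theta_{j+1}=Y^\top\tilde G\Theta'GY+Y^\top\tilde GV\,\Xi^{-1}\,V^\top\tilde GY,
\qquad\Xi=\Omega^{-1}-V^\top\tilde GV .
\]
The first term has norm at most $2\vartheta e^{-2\ell}$, and the second has rank at
most $n_j$. Hence $n_{j+1}\le n_j$. If $|\Xi_{11}|\ge\ell^{-44}$, then $\Xi^{-1}$
is the sum of a matrix of rank $n_j-1$ and a matrix of norm at most $\ell^{44}$. In
that case $n_{j+1}<n_j$.

\emph{Probability of a reduction.} Let $v$ be the first column of $V$. Choose
$x\in Z_j$ with $|v(x)|\ge\ell^{-18}$; this choice depends only on the past.
Suppose $x$ is open, and let $\phi=Gv$. Then
$v(x)=\sum_{y\in O}T_j(x,y)\phi(y)$. By Eq.~(\ref{ct}), the sites outside
$B_{\ell^3}(x)$ contribute at most $e^{-\ell}$. Some open $y\in B_{\ell^3}(x)$
therefore has $|\phi(y)|\ge c\ell^{-21}$.

Making $y$ vacant changes $v^\top Gv$ by $\phi(y)^2/G(y,y)\ge c\ell^{-43}$, and so
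changes $\Xi_{11}$ by more than $2\ell^{-44}$. Let
$\mathcal B=\{|\Xi_{11}|<\ell^{-44}\}$. We have mapped
$\mathcal B\cap\{x\text{ open}\}$ into $\mathcal B^c$. The map is at most
$9\ell^6$-to-one, and it multiplies probabilities by at least $q'$. Conditionally on
the past, it follows that $1/2\le(1+9\ell^7)\PP(\mathcal B^c)$. This proves
Eq.~(\ref{rank}).

\emph{The new partition.} Since $n_0\le\ell^3$, comparison with a binomial variable
shows that $n_j=0$ after the last shell, except with probability $e^{-\ell^3}$. If
this happens, form a new sealed set from $\mathcal C$, the revealed sites, and the
old sealed sets within distance $\rho+2$ of $\mathcal C$. Otherwise keep
$\mathcal C$ active and make the revealed sites active too. Groups that are not
small stay active, and the other sealed sets are kept.

Properties (P1) and (P2), and the locality in (P3), hold at scale $\ell^{18}$ by
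construction. Different explorations are farther apart than the range of $T$. The
new effective Hamiltonian is thus a Schur complement of a principal submatrix of
$T$, minus the final matrices $\Theta_j$ of the successful groups. These have
disjoint supports and norms at most $\vartheta$, which gives the spectral bounds.

If $y$ is now active, either an exploration failed within distance $\rho$, or
$B_{\ell^{18}}(y)$ contained more than $\ell^3$ active sites. In the second case
$\lfloor\ell/25\rfloor$ of them are more than $2\ell$ apart. By (P3),
\[
\PP\{y\text{ active}\}\le9\rho^2e^{-\ell^3}
+(9\ell^{36}\ell^{-37})^{\lfloor\ell/25\rfloor}\le e^{-\ell}.
\]
\epf

Inside a sealed set we need a substitute for unique continuation. It comes from the
integrality of $A$, by a device familiar from Ref.~\onlinecite{lu94}. Let
$\mathcal M(X)$ be the span of the eigenvectors of $K$ supported in $X$, and put
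$\Gamma_X=A_{U\setminus X,\,X\cap U}$.

\begin{lemma}\label{uc}
Let $n=|X\cap U|$ and $E\in[0,1]$. If $u\in\ell^2(X\cap U)$ is orthogonal to
$\mathcal M(X)$, then
\[
\|u\|\le e^{Cn^2}\big(\|\Gamma_Xu\|+\|(K_X-E)u\|\big).
\]
\end{lemma}

\pf The matrix $Q=\sum_{j=0}^{n-1}K_X^j\Gamma_X^\top\Gamma_XK_X^j$ is positive
semidefinite, has integer entries, and has norm at most $e^{Cn}$. Its kernel is the
largest $K_X$-invariant subspace of $\ker\Gamma_X$, which is $\mathcal M(X)$. The
product of its nonzero eigenvalues is a positive integer, so each of them is at
least $e^{-Cn^2}$. Finally,
$\|\Gamma_XK_X^ju\|\le C^j(\|\Gamma_Xu\|+\|(K_X-E)u\|)$. \epf

\begin{proposition}\label{corr}
There are absolute constants $\gamma>0$ and $C_0\ge1/\gamma$ with the following
property. Let $\ell_0$ be large and $1/\ell_0\le q'\le1/2$. Let $I\subset[0,1]$ be
a union of at most $\ell_0^{50}$ closed intervals of positive length. Suppose that
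every transcendental $E\in I$ admits an $\ell_0$-partition with
$2/\ell_0\le T\le9$. Then
\begin{equation}
\EE\sum_{\lambda\in I}P_\lambda(0,y)^2\le e^{-|y|^\gamma}
\qquad\text{for }|y|\ge\ell_0^{C_0}.
\end{equation}
\end{proposition}

\pf \emph{Fixed energy.} Let $\beta=10^{-4}$, $r\ge\ell_0^{360}$ and $B=B_r(x)$.
Fix a transcendental $E\in I$. We show that, with probability at least
$1-e^{-r^\beta}$,
\begin{equation}\label{fix}
|u(x)|\le e^{-\sqrt r}\|u\|_B+e^{r^{1/4}}\|(K-E)u\|_B
\qquad\text{for all }u\perp\mathcal M(B).
\end{equation}
This event depends only on $U\cap B_{r+1}(x)$.

Iterate Lemma~\ref{step} with $\ell_{k+1}=\ell_k^{18}$. All the effective
Hamiltonians satisfy $1/\ell_0\le T\le10$. Choose $k\ge1$ with
$\ell:=\ell_k\le r^{1/20}<\ell_{k+1}$. The box $B$ contains no active site, except
with probability $9r^2e^{-\ell_{k-1}}\le e^{-r^\beta}$. Assume it contains none, and
put $f=(K-E)u$ and $M=e^{C\ell^4}$.

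Let $X$ be a sealed set within distance $1$ of $B_{r/2}(x)$. By (P1),
$\Gamma_X(K_X-E)^{-1}\Gamma_X^\top$ is a block of $h_F-T$, so its norm is at most
$18$. Applying Lemma~\ref{uc} to the vectors $(K_X-E)^{-1}\Gamma_X^\top\zeta$ gives
$\|\Gamma_X(K_X-E)^{-1}\|\le CM$.

Eliminate the sealed sets from the equation for $u$. On the open free sites of
$B_{r/2}(x)$ we obtain $T(1_Fu)=\tilde f$, with $\|\tilde f\|\le CM\|f\|_B$. Then
Eq.~(\ref{ct}) gives
\[
\|u\|_{F\cap B_{2\ell}(x)}\le C\ell M\|f\|_B+C\ell e^{-cr\ell^{-3/2}}\|u\|_B .
\]
If $x$ lies in a sealed set $X$, the equation on $X$ and on the adjacent free sites
bounds both $(K_X-E)1_Xu$ and $\Gamma_X1_Xu$ by
$C(\|f\|_B+\|u\|_{F\cap B_{2\ell}(x)})$. Lemma~\ref{uc} then bounds $u(x)$ at the
cost of another factor $CM$. Since $\ell\le r^{1/20}$, Eq.~(\ref{fix}) follows.

\emph{All energies.} We use two independent boxes, as in
Ref.~\onlinecite{etv11}. Let $r=|y|/3$, $s=r^\beta$ and $B=B_r(0)$, and define
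\[
\Phi(E)=\|\Gamma_B(K_B-E)^{-1}\delta_0\|^2,\qquad
\mathcal Z=\spec K_B\cup\{E:\Phi(E)>16e^{-\sqrt r}\}.
\]
The function $\Phi$ is rational of degree at most $2|B|$, so $\mathcal Z\cap I$ has
at most $Cr^2$ components.

Apply Eq.~(\ref{fix}) to the solutions in $B$ with arbitrary boundary values. It
shows that $E\notin\mathcal Z$ if Eq.~(\ref{fix}) holds and
$\dist(E,\spec K_B)\ge e^{-\sqrt r/2}$. By Fubini's theorem and Markov's
inequality, $\mathcal Z\cap I$ has measure at most $e^{-s/2}$, except with
probability $2e^{-s/2}$.

On this event choose at most $Cr^2$ transcendental energies in $I$, such that every
point of $\mathcal Z\cap I$ is within $2e^{-s/2}$ of one of them. They are
independent of the configuration in $B_{s+1}(y)$. Except with probability
$Cr^2e^{-s^\beta}$, Eq.~(\ref{fix}) holds for $B_s(y)$ at all of them.

For $\lambda\in\mathcal Z\cap I$, the vector $P_\lambda\delta_0$ is orthogonal to
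$\mathcal M(B_s(y))$. Hence $P_\lambda(0,y)^2\le4e^{-2\sqrt s}P_\lambda(0,0)$. For
$\lambda\notin\mathcal Z$, the boundary value problem in $B$ for
$P_\lambda\delta_y$ gives $P_\lambda(0,y)^2\le16e^{-\sqrt r}P_\lambda(y,y)$. Sum
over $\lambda$, and use $\sum_\lambda P_\lambda(0,y)^2\le1$ on the exceptional
events. The result follows with $\gamma=\beta^2/2$. \epf

\subsection{Eigenenergies close to the band edge}

We now prove Theorem~\ref{t2}. Use Lemma~\ref{cells}(i), and put
$\mathcal N=q/\Delta$. As $c_0\to0$, we have $\mathcal N\to\infty$ and
$\ln(1/\Delta)/\mathcal N\to0$, uniformly in $q$ and $\Delta$.

Let $\ell_0=\lceil2/\Delta\rceil$. Declare $U^0\cap W$ active and the rest of $U^0$
free. For small $c_0$ this is an $\ell_0$-partition. By Eq.~(\ref{brack}) it has
$\Delta\le T\le8$ for $E\in[0,\Delta]$, so Proposition~\ref{corr} applies with
$I=[0,\Delta]$.

Use Eq.~(\ref{ent}) with $\rho=e^{c_1\mathcal N/8}\ge\ell_0^{C_0}$. By
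Proposition~\ref{corr} and Eq.~(\ref{low}), the last term has bounded mean. The
number $k$ of clear cells satisfies $\PP\{k\ge j\}\le e^{-c_1j\mathcal N/2}$. By
Eqs.~(\ref{sup}) and (\ref{low}),
\[
\Pr\{k\ge j\}\le Ce^{(C-c_1j/2)\mathcal N}.
\]
Thus $\langle\ln(k+1)\rangle\le C$, which proves the theorem.

\subsection{Eigenenergies up to the renormalized edge}

We turn to Theorem~\ref{t1}(a), using Lemma~\ref{cells}(ii). The clear cells are now
too frequent to be declared active. We therefore discard a small set of energies,
and then show that typical levels avoid it. Put
\[
\xi=\mu^{-1/2},\qquad\ell_0=\lceil q^{-2}\rceil,\qquad
R=\lceil\ell_0^{C_0}\rceil,\qquad\tau=\exp(-q^{-4\alpha}).
\]

Divide $[0,\Delta]$ into closed intervals of equal length between $\tau/2$ and
$\tau$. Call an interval \emph{exceptional} if $K_{B_{\ell_0}(0)}$ has an eigenvalue
within $2\tau$ of it with probability greater than $q^{80}$. Counting eigenvalues
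shows that at most $C\ell_0^2q^{-80}\le q^{-85}$ intervals are exceptional. Let $I$
be the union of the others.

\begin{lemma}\label{init}
The set $I$ satisfies the hypothesis of Proposition~\ref{corr}.
\end{lemma}

\pf Let $\rho_*=q^{-8\alpha}\xi$. Group the clear cells by linking those at distance
at most $3\rho_*$. For each group let $X$ be its $\rho_*$-neighborhood in $U^0$.
Seal $X$ if the group has at most $k_0$ cells and $\dist(E,\spec K_X)\ge\tau$.
Otherwise make it active. All other sites are free.

The probability that a given site $y$ belongs to the neighborhood of a larger group
is at most $(Ck_0^2q^{16\alpha})^{k_0+1}$. This is below $q^{80}$ for a suitable
constant $k_0$. Suppose instead that the group is small, $y\in X$, and $K_X$ has an
eigenvalue within $\tau$ of $E$. By Eq.~(\ref{ag1}), its eigenvector is $o(\tau)$
near the boundary of $X$. Then $K_{B_{\ell_0}(y)}$ has an eigenvalue within $2\tau$
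of $E$, which has probability at most $q^{80}$. We have thus constructed an
$\ell_0$-partition.

For a sealed $X$ let $G_0=(K_X-E+\Delta'1_W)^{-1}$. Replacing $(K_X-E)^{-1}$ by
$G_0$ in Eq.~(\ref{T}) gives a matrix with spectrum in $[\Delta'-\Delta,8]$, by
Eq.~(\ref{brack}). Also,
\[
(K_X-E)^{-1}-G_0=\Delta'G_01_W\,[1+\Delta'(K_X-E)^{-1}]\,1_WG_0 .
\]
By Eq.~(\ref{ct}), the replacement changes $T$ by at most
$C\tau^{-1}e^{-c\rho_*/\xi}=o(\mu)$. Hence $2/\ell_0\le T\le9$. \epf

The next lemma shows that local ground-state energies rarely fall in a prescribed
tiny interval. It uses Sperner's theorem, as in Ref.~\onlinecite{bk05}, with
positivity in place of unique continuation. Fix $D>0$ and integers
$n\ge(D+1)/\alpha$ and $J\ge n$. Let $\sigma=\alpha/(2J)$, and for $0\le j\le J$
define
\[
\rho_j=q^{-\alpha-2j\sigma}\xi,\qquad\Lambda_j=B_{\rho_j}(0),\qquad
\lambda_j=\lambda_{\min}(\Lambda_j),\qquad\tau_j=\exp(-q^{\sigma/2}\rho_j/\xi).
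\]
Each $\tau_j$ is smaller than any power of $q$. It is larger than $\tau$, and any
fixed power of it is much larger than $e^{-c\rho_j/\xi}$.

Let $\mathcal A_j(E)$ be the event that $|\lambda_j-E|\le3\tau_j$, that
$\lambda_j\le\mu$, and that a nonnegative ground state of $K_{\Lambda_j}$ attains
its maximum in $\Lambda_{j-1}$. It depends only on $U\cap\Lambda_j$.

\begin{lemma}\label{weg}
For small $q$, every $E$ and $0\le i\le J-n$,
\[
\PP\Big(\bigcap_{j=i+1}^{i+n}\mathcal A_j(E)\Big)\le q^D .
\]
\end{lemma}

\pf Generate $U$ in another way. Mark each site with probability $2q$, and make each
marked site vacant with probability $1/2$. Let $d=q^\sigma\xi$, and call a mark
isolated if no other mark lies within $10d$ of it. Binomial tail bounds give the
following properties in $B_{2\rho_J}(0)$, for a suitable constant $k_1$, except with
probability $q^{D+1}$:
\begin{itemize}
\item Every square of side $20d$ has at most $k_1$ marks.
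\item Every square of side $\xi$ has at most $\ln^2(1/q)$ marks.
\item Each annulus $B_{2\rho_{j-1}}(0)\setminus\Lambda_{j-1}$, $1\le j\le J$, has at
least $q^{-2\alpha}$ isolated marks.
\end{itemize}
Fix such marks. Let $u\ge0$ be a normalized ground state as in $\mathcal A_j(E)$,
and let $y'$ be a neighbor of an isolated mark $y$ in the $j$th annulus. We claim
that
\begin{equation}\label{harn}
u(y')\ge e^{-C\rho_{j-1}/d}.
\end{equation}

At the maximum point $y_*$ we have $q\le u(y_*)\le e\sum_zp_{1/\mu}(y_*,z)u(z)$. The
sites farther than $C\xi$ from $y_*$, or within $10d$ of a mark, have total
$p_{1/\mu}$-weight at most $1/(2e)$. Hence $u(y_0)\ge cq$ at some site $y_0$ that
is within $C\xi$ of $y_*$ and farther than $10d$ from every mark.

The function $u$ is superharmonic on the open sites. Thus $u(y')/u(y_0)$ is at least
the probability that a walk from $y'$ reaches $y_0$ inside $\Lambda_j$ without
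visiting a mark. We bound this by standard random walk estimates \cite{ll10}. Call a
site safe if it is at distance at least $\delta d$ from all marks. Choose the
constant $\delta$ so that safe sites fill half of every square of side $d$.

The walk reaches distance $d$ from $y$, where it is safe, before hitting $y$ with
probability at least $c/\ln d$. From a safe site, with probability at least $c$, it
stays within $5d$ for a time $d^2$ and ends at a safe site of a prescribed adjacent
square of side $d$. It hits a mark during this step with probability
$O(1/\ln d)$. After $C\rho_{j-1}/d$ such steps it is within $d$ of $y_0$, which it
then hits with probability at least $c/\ln d$. This proves Eq.~(\ref{harn}).

Now suppose that $U'\subsetneq U$ both lie in $\mathcal A_j(E)$ and differ only at
isolated marks of the $j$th annulus. Their ground states $u',u$ satisfy
\[
(\lambda_j'-\lambda_j)(u,u')=\sum_{y\in U\setminus U'}u(y)(Au')(y)
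\ge e^{-C\rho_{j-1}/d}.
\]
Here we used Eq.~(\ref{harn}) and $u(y)\ge u(y')/4$. Since
$\rho_{j-1}/d=q^\sigma\rho_j/\xi$, the right side exceeds $6\tau_j$, which is a
contradiction.

Given the states of all other sites, $\mathcal A_j(E)$ is therefore an antichain in
at least $q^{-2\alpha}$ fair bits. By Sperner's theorem its conditional probability
is at most $Cq^\alpha$. These bits lie outside $\Lambda_{j-1}$, so the bounds
multiply to $(Cq^\alpha)^n$. \epf

We can now finish the proof. Call an event \emph{negligible} if its
$\PP$-probability is $o(w/\Delta)$. By Eq.~(\ref{sup}), such an event has
$\Pr=o(1)$. Equation~(\ref{low}) gives $w/\Delta\ge q^C$, so we can fix $D$ with
$(q^{-85}+9R^2)q^D=o(w/\Delta)$. Fix $n$ as above and an integer $k$ with
$28\alpha k>D$, and take $J=(2k+1)(n+2)$.

\emph{Step 1: reduction to a local spectrum.} Outside a negligible event, at most
$k$ clear cells meet $B_{2\rho_J}(0)$. There is then an index $t=i+n$, with $i\ge1$
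and $t<J$, such that no clear cell meets $\Lambda_{t+1}\setminus\Lambda_{i-1}$. The
number of possible $t$ is bounded, so we treat each separately.

Let $u$ be an eigenvector of $K$ whose eigenvalue $\lambda\le\Delta$ is farther than
$\tau_t$ from $\spec K_{\Lambda_t}$. Then
$|u(0)|\le4\tau_t^{-1}\|u\|_{\partial\Lambda_t}$, where $\partial$ denotes the outer
boundary. By Eq.~(\ref{ag2}), these levels have total weight
$\sum P_\lambda(0,0)\le\tau_t=o(w)$. We may therefore assume that $\lambda$ is
within $\tau_t$ of $\spec K_{\Lambda_t}$.

\emph{Step 2: only the local ground state matters.} Let
$\pi_t=\PP\{\lambda_t\le\Delta+\tau_t\}$. This event requires a clear cell to meet
$\Lambda_t$, so $\pi_t\le Cq^{28\alpha}$.

For a second bound, suppose $\Delta<\lambda_t\le\Delta+\tau_t$, and let $u\ge0$ be a
normalized ground state. Then
$\sum_{z\notin\Lambda_t\cap U}(Au)(z)=\lambda_t\sum u\ge\Delta$, so some
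$z\notin\Lambda_t\cap U$ has $(Au)(z)\ge q^3$. If $z$ is made open, the trial
function $u+\frac14(Au)(z)\delta_z$ has Rayleigh quotient at most
$\lambda_t-q^6/4<\Delta$. Counting the choices of $z$ and using Eq.~(\ref{low}), we
get
\[
\pi_t\le(1+Cq\rho_t^2)\,\PP\{\lambda_{\min}(B_{\rho_t+1}(0))\le\Delta\}
\le Cq^{-8\alpha}\ln(1/q)\,w/\Delta .
\]

Suppose that $K_{\Lambda_t}$ has two eigenvalues not exceeding $\Delta+\tau_t$. If
the second eigenvector changes sign, take its positive and negative parts. If it
does not, take the two eigenvectors themselves. In both cases we obtain two
functions with disjoint supports and Rayleigh quotients at most $\Delta+\tau_t$. The
increasing event $\{\lambda_t\le\Delta+\tau_t\}$ thus occurs on two disjoint sets of
open sites. By the van den Berg-Kesten inequality \cite{bk85}, this has probability
at most $\pi_t^2=o(w/\Delta)$. We may therefore assume that
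$|\lambda-\lambda_t|\le\tau_t$.

\emph{Step 3: the level is not resonant.} By Eq.~(\ref{ag1}), for $i<j\le t$ we have
$0\le\lambda_j-\lambda_t\le\tau_j$, and the ground states of $K_{\Lambda_j}$ attain
their maxima in $\Lambda_i$. Hence $|\lambda_t-E|\le2\tau_t$ implies the event of
Lemma~\ref{weg}.

Apply that lemma with $E$ equal to the left endpoint of each exceptional interval.
Apply it also to each eigenvalue of $K_Y$, where $Y=B_R(0)\setminus\Lambda_t$; these
eigenvalues are independent of $U\cap\Lambda_t$. By the choice of $D$, outside a
negligible event we have $\lambda\in I$ and $\dist(\lambda,\spec K_Y)\ge\tau_t$.

\emph{Step 4: the entropy.} By Lemma~\ref{init}, Proposition~\ref{corr} and Markov's
inequality, we may assume that
\[
\sum_{|y|>R}\psi(y)^2\ln|y|\le e^{-1/q}.
\]
Together with Eq.~(\ref{ag1}), this gives
$\|\psi\|_Y\le4\tau_t^{-1}\|\psi\|_{\partial Y}\le\tau_t$. Equation~(\ref{ent}) with
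$\rho=\rho_t$ now yields $S\le\ln[(k+1)/\Delta]+C$. This proves
Theorem~\ref{t1}(a).

\subsection{Phase diagram}

Theorem~\ref{t1} locates an entropy transition line $p_*(\varepsilon)$ near the
corners $(\varepsilon,p)=(\pm4,1)$ of the $\varepsilon$-$p$ plane. Solving
$4-|\varepsilon|=\mu$ gives
\begin{equation}\label{line}
1-p_*(\varepsilon)\sim\frac{4-|\varepsilon|}{4\pi}\,\ln\frac1{4-|\varepsilon|},
\qquad|\varepsilon|\to4 .
\end{equation}
On the more diluted side, a typical state occupies $e^S\asymp1/\Delta$ sites. This
is the smallest order allowed by Eq.~(\ref{sup}). On the other side it occupies an
unboundedly larger number of sites. The participation number $(\sum\psi^4)^{-1}$
behaves in the same way, since it lies between $c/\Delta$ and $e^S$ and was
estimated directly in the proof of part (b).

Theorem~\ref{t2} needs no limit in $p$. It gives $\langle E_v\rangle\to0$ as
$L\to\infty$ in the windows $4-|\varepsilon|\le c_0\mu$, for every $1/2\le p<1$.

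\section{\label{s4}Conclusions and discussion}

We have shown that the von Neumann entropy of two-dimensional QP has an
asymptotically sharp transition along the line (\ref{line}), in the infinite-size
limit. This is a rigorous counterpart, near the band edges, of the numerical diagram
of Ref.~\onlinecite{gt09}. On the low-entropy side, a typical eigenstate is carried
by a single rare region with few vacancies and does not hybridize with distant
regions.

The results have three limitations. Theorem~\ref{t1}(a) concerns typical states, and
the mean entropy is controlled only in the narrower window of Theorem~\ref{t2}. The
divergence in Theorem~\ref{t1}(b) is measured against $\ln(1/\Delta)$, not against
$\ln N$, so it does not show that the line is a mobility edge; it is compatible with
localization on a much longer scale. Finally, the bulk of the band is not treated,
and whether $p_q<1$ there is not settled by this work.

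\begin{thebibliography}{99}
\bibitem{ke72} S. Kirkpatrick and T. P. Eggarter, Phys. Rev. B \textbf{6}, 3598 (1972).
\bibitem{ab79} E. Abrahams, P. W. Anderson, D. C. Licciardello, and T. V. Ramakrishnan, Phys. Rev. Lett. \textbf{42}, 673 (1979).
\bibitem{sg91} C. M. Soukoulis and G. S. Grest, Phys. Rev. B \textbf{44}, 4685 (1991).
\bibitem{tr06} I. Trav\v enec, arXiv:cond-mat/0607818.
\bibitem{kn90} Th. Koslowski and W. von Niessen, Phys. Rev. B \textbf{42}, 10342 (1990).
\bibitem{in08} M. F. Islam and H. Nakanishi, arXiv:0709.4085.
\bibitem{dn14} B. S. Dillon and H. Nakanishi, arXiv:1310.4224.
\bibitem{gt09} L. Gong and P. Tong, arXiv:0911.5531.
\bibitem{ch86} J. T. Chayes, L. Chayes, J. R. Franz, J. P. Sethna, and S. A. Trugman, J. Phys. A \textbf{19}, L1173 (1986).
\bibitem{ve05} I. Veseli\'c, Math. Ann. \textbf{331}, 841 (2005).
\bibitem{ms10} P. M\"uller and P. Stollmann, arXiv:1002.5000.
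\bibitem{bo26} S. Becker and I. Oltman, arXiv:2609.38017.
\bibitem{bk05} J. Bourgain and C. E. Kenig, Invent. Math. \textbf{161}, 389 (2005).
\bibitem{ds20} J. Ding and C. K. Smart, Invent. Math. \textbf{219}, 467 (2020).
\bibitem{llz26} L. Li, S. Liu, and L. Zhang, arXiv:2609.30209.
\bibitem{kl02} F. Klopp, Ann. Henri Poincar\'e \textbf{3}, 711 (2002).
\bibitem{el09} A. Elgart, Duke Math. J. \textbf{146}, 331 (2009).
\bibitem{oa26} OpenAI, \emph{Pure-Point Spectrum for the Two-Dimensional Anderson Model at Every Positive Disorder}, preprint (2026), github.com/openai/math.
\bibitem{dms84} S. Demko, W. F. Moss, and P. W. Smith, Math. Comp. \textbf{43}, 491 (1984).
\bibitem{kac74} M. Kac, Rocky Mountain J. Math. \textbf{4}, 511 (1974).
\bibitem{rt75} J. Rauch and M. Taylor, J. Funct. Anal. \textbf{18}, 27 (1975).
\bibitem{de51} A. Dvoretzky and P. Erd\H os, in \emph{Proceedings of the Second Berkeley Symposium on Mathematical Statistics and Probability} (1951), p.~353.
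\bibitem{sz98} A.-S. Sznitman, \emph{Brownian Motion, Obstacles and Random Media} (Springer, 1998).
\bibitem{ll10} G. F. Lawler and V. Limic, \emph{Random Walk: A Modern Introduction} (Cambridge University Press, 2010).
\bibitem{fs83} J. Fr\"ohlich and T. Spencer, Commun. Math. Phys. \textbf{88}, 151 (1983).
\bibitem{im21} J. Z. Imbrie, Rev. Math. Phys. \textbf{33}, 2150024 (2021).
\bibitem{lu94} W. L\"uck, Geom. Funct. Anal. \textbf{4}, 455 (1994).
\bibitem{etv11} A. Elgart, M. Tautenhahn, and I. Veseli\'c, Ann. Henri Poincar\'e \textbf{12}, 1571 (2011).
\bibitem{bk85} J. van den Berg and H. Kesten, J. Appl. Probab. \textbf{22}, 556 (1985).
\end{thebibliography}

\end{document}
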